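\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bignorm}[1]{\bigl\lVert#1\bigr\rVert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\dist}{dist}

\title[Randomized subsequences]{Randomized Subsequences and Strong Generation of Bochner Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A Banach space $Z$ is strongly weakly compactly generated (SWCG) if it has a weakly compact subset $G$ such that, for each $\varepsilon>0$, every weakly compact subset of $Z$ lies in $nG+\varepsilon B_Z$ for some $n$. Schl\"uchtermann and Wheeler asked in 1988 whether $L_1(\mu;X)$ is SWCG whenever $X$ is. We first prove a form of Rosenthal's dichotomy for random vectors, in which ordinary subsequences are replaced by randomized ones. We then use it to show that $L_1(\mu;X)$ is SWCG if and only if $X$ is SWCG and every weakly compact subset of $L_1(\mu;X)$ is uniformly tight for the weak topology of $X$. It follows that the question has a negative answer: there is a Banach lattice $F$ with an unconditional basis and the Schur property such that $L_1([0,1];F)$ does not embed into any SWCG space.
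\end{abstract}

\maketitle

\section{Introduction}
Recall that a convex symmetric weakly compact subset $G$ of a Banach space $Z$ \term{strongly generates} $Z$ if, for every relatively weakly compact $K\subset Z$ and every $\varepsilon>0$, there is $n$ such that $K\subset nG+\varepsilon B_Z$. If such a set exists, $Z$ is called \term{strongly weakly compactly generated} (or SWCG for short). The notion is due to Schl\"uchtermann and Wheeler \cite{sw}, and it is a Banach space form of the Dunford-Pettis theorem. Indeed, for a probability measure $\mu$, that theorem says that the order interval $[-1,1]$ strongly generates $L_1(\mu)$. Reflexive spaces and separable Schur spaces are SWCG as well.

A problem that goes back to \cite{sw} asks whether the Bochner space $L_1(\mu;X)$ is SWCG whenever $X$ is. The answer is positive if $X$ is reflexive or is the $L_1$-space of a finite measure. Lajara and Rodr\'iguez \cite{lr} proved that, for an SWCG space $X$, a single weakly compact set absorbs in the above sense all \emph{decomposable} weakly compact subsets of $L_1(\mu;X)$. The problem was studied further in \cite{r15,r17}. A known sufficient condition is that $X$ be SWCG and that every relatively weakly compact subset of $L_1(\mu;X)$ be a $\delta\mathcal S$-set, that is, uniformly integrable and uniformly tight for the weak topology of $X$. Batt and Hiermeyer \cite{bh} showed that weakly compact sets need not be $\delta\mathcal S$-sets, and Rodr\'iguez \cite{r17} showed that this can happen for a separable Schur space $X$. Such an example excludes only the natural candidates for a generating set, and to the best of our knowledge the problem has remained open. In this paper we show that the sufficient condition is also necessary, and we solve the problem in the negative.

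Our argument loosely resembles one of Gao and Xanthos \cite{gx}. They pass to a representation of a Banach lattice in which a subsequence converges almost everywhere, combine this convergence with weak compactness, and carry the conclusion back. In this way they characterize the positive Schur property and reprove that it is equivalent, for order continuous lattices, to the validity of the Dunford-Pettis theorem. Here we change the probability space instead of the norm. In Section~3, we introduce randomized subsequences $(f_{\kappa_j})$ of a sequence $(f_k)$ of random vectors. Each index $\kappa_j$ is independent of the original data, although the sequence $(\kappa_j)$ as a whole is not. We prove that every bounded sequence in $L_1(\mu;X)$ has a randomized subsequence which either is almost surely weakly Cauchy in $X$ or has no weakly Cauchy subsequence in $L_1$ (Theorem~\ref{dichotomy}). The closest earlier result is Talagrand's dichotomy for convex combinations \cite{t84}, on which the description of weak compactness in \cite{ulger} rests; see also \cite{drs}. Convex combinations lose track of the distributions of the $f_k$, while randomized subsequences retain them. This is what allows us to carry tightness back.

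In Section~4, we prove that if $L_1(\mu;X)$ embeds into an SWCG space, then its weakly compact subsets are $\delta\mathcal S$-sets (Theorem~\ref{necessity}). This gives the characterization of the SWCG Bochner spaces (Theorem~\ref{main}). For a Banach lattice $X$ with a weak unit and the positive Schur property, the criterion becomes the positive Schur property of $L_1(\mu;X)$ (Corollary~\ref{lattice}). For a separable dual Schur space $X$, it becomes the Dunford-Pettis property of $L_1(\mu;X)$ (Corollary~\ref{dpp}). Section~5 contains the counterexample (Theorem~\ref{counter}). The space used there is a variant of one constructed by Talagrand \cite{t83} for another purpose.

\section{Preliminaries}

\subsection{Definitions and known results}
All Banach spaces are real, and all measures are probability measures. By a \term{random vector} in $X$ we mean a Borel measurable map into $X$ with separable range. Every element of $L_1(\mu;X)$ has such a representative. A sequence is called relatively weakly compact if the set of its terms is. For $W\subset X$, put
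$$L(W)=\{f\in L_1(\mu;X): f\in W\text{ a.e.}\}.$$
A bounded set $K\subset L_1(\mu;X)$ is a \term{$\delta\mathcal S$-set} if it is uniformly integrable and, for every $\delta>0$, there is a weakly compact $W\subset X$ such that $\mu\{f\notin W\}\leq\delta$ for all $f\in K$.

Besides the theorems of Mazur, Krein and Eberlein-\v Smulian, we use the following results.
\begin{enumerate}
\item[(F1)] (Grothendieck; see \cite[Theorem~3.44]{ab}.) Let $A\subset Z$. If for every $\varepsilon>0$ there is a weakly compact set $C$ with $A\subset C+\varepsilon B_Z$, then $A$ is relatively weakly compact.
\item[(F2)] (Diestel \cite{diestel}.) If $W\subset X$ is convex and weakly compact, then $L(W)$ is weakly compact in $L_1(\mu;X)$.
\item[(F3)] (\cite[Section~IV.2]{du}.) Relatively weakly compact subsets of $L_1(\mu;X)$ are uniformly integrable.
\item[(F4)] (Rosenthal \cite{ros}.) A bounded sequence with no weakly Cauchy subsequence has a subsequence equivalent to the unit vector basis of $\ell_1$.
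\item[(F5)] (\cite[Theorem~III.23]{cv}.) If $(\Omega,\Sigma,P)$ is a probability space and $B$ is a compact metric space, then the projection to $\Omega$ of any set in $\Sigma\otimes\mathrm{Borel}(B)$ belongs to the completion of $\Sigma$.
\end{enumerate}

Suppose that $G$ strongly generates $Z$, and put
$$d_n(z)=\dist(z,nG),\qquad z\in Z.$$
The functions $d_n$ are convex and continuous, and they decrease to $0$ uniformly on relatively weakly compact sets. The first part of the next lemma is the reason why SWCG spaces are weakly sequentially complete \cite{sw}.

\begin{lemma}\label{gauge}
Suppose that $G$ strongly generates $Z$, and let $(z_j)\subset Z$.
\begin{enumerate}
\item\label{gauge1} If $(z_j)$ is weakly Cauchy, then $d_j(z_j)\to0$.
\item\label{gauge2} If $\norm{\sum a_jz_j}\geq\theta\sum\abs{a_j}$ for all finitely supported $(a_j)$, then $\sup_jd_n(z_j)\geq\theta$ for every $n$.
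\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{gauge1} Suppose that $d_j(z_j)>\varepsilon$ for infinitely many $j$. For each $i$, choose $m_i$ with $d_{m_i}(z_i)<\varepsilon/2$, and then $j_i\geq i+m_i$ with $d_{j_i}(z_{j_i})>\varepsilon$. Since $iG+m_iG\subset j_iG$, we get $d_i(z_{j_i}-z_i)>\varepsilon/2$ for all $i$. This is impossible, because $(z_{j_i}-z_i)$ is weakly null and hence relatively weakly compact.

\eqref{gauge2} Suppose that $\norm{z_j-w_j}\leq c<\theta$ for all $j$, where $w_j\in nG$. Passing to a subsequence, we may assume that $(w_j)$ converges weakly. Then some convex combination of the vectors $w_{2j}-w_{2j-1}$ has norm less than $2(\theta-c)$. The same combination of the vectors $z_{2j}-z_{2j-1}$ has norm less than $2\theta$, contrary to the assumption.
\end{proof}

\subsection{Changing the probability space}
We will enlarge the probability space several times. The following standard fact shows that the resulting Bochner spaces embed into the one we start with.

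\begin{lemma}\label{embed}
Suppose that $\mu$ is not purely atomic and that $\nu$ is defined on a countably generated $\sigma$-algebra. Then $L_1(\nu;X)$ is isometric to a subspace of $L_1(\mu;X)$.
\end{lemma}

\begin{proof}
Fix a set $A$ with $\mu(A)>0$ that contains no atom, and a refining sequence of finite partitions that generates the domain of $\nu$. By induction, choose a refining sequence of partitions of $A$ whose cells $\widetilde C$ correspond to the cells $C$ and satisfy $\mu(\widetilde C)=\mu(A)\nu(C)$. The map $\sum x_C1_C\mapsto\mu(A)^{-1}\sum x_C1_{\widetilde C}$ is isometric on a dense subspace of $L_1(\nu;X)$.
\end{proof}

\section{Randomized Subsequences}

\subsection{Definition and first properties}
A \term{parameter space} is a countable product $\Theta$ of copies of $[0,1)$ with the product Lebesgue measure. Let $(\Omega,\Sigma,P)$ be a probability space. A \term{randomization} on $\Omega$ is a sequence of measurable maps $\kappa_j\colon\Omega\times\Theta\to\N$, where $\Theta$ is a parameter space, such that for each $j$:
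\begin{enumerate}
\item[(a)] $\kappa_j$ takes finitely many values, all of them at least $j$;
\item[(b)] the distribution $\lambda_j$ of $\kappa_j(\omega,\cdot)$ is the same for all $\omega\in\Omega$.
\end{enumerate}
The \emph{joint} distribution of $(\kappa_j(\omega,\cdot))_j$ may depend on $\omega$. If $(f_k)$ is a sequence of random vectors on $\Omega$, we call
$$g_j(\omega,u)=f_{\kappa_j(\omega,u)}(\omega),\qquad(\omega,u)\in\Omega\times\Theta,$$
a \term{randomized subsequence} of $(f_k)$. We write $P$ also for the product measure on $\Omega\times\Theta$. By Fubini's theorem,
\begin{equation}\label{mixture}
P\{g_j\in A\}=\sum_{k\geq j}\lambda_j(k)P\{f_k\in A\}
\end{equation}
for every Borel set $A\subset X$. In particular, $\sup_j\norm{g_j}_1\leq\sup_k\norm{f_k}_1$.

Two constructions will be needed. First, a randomized subsequence of a randomized subsequence of $(f_k)$ is a randomized subsequence of $(f_k)$. Indeed, let $(\iota_j)$ be a randomization on $\Omega\times\Theta$ with distributions $\rho_j$. Then, for every $\omega$, the map $(u,v)\mapsto\kappa_{\iota_j(\omega,u,v)}(\omega,u)$ has distribution $\sum_i\rho_j(i)\lambda_i$.

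Second, let $g^0=(f_k)$ and, for $n\geq1$, let $g^n=(g^n_j)_j$ be a randomized subsequence of $g^{n-1}$ with parameter space $\Theta_n$. Consider the \term{diagonal} sequence $(g^j_j)_j$ on $\Omega\times\prod_n\Theta_n$. By the first construction, it is a randomized subsequence of $(f_k)$. Moreover, for each $n$, it agrees for $j\geq n$ with a randomized subsequence of $g^n$.

The next lemma shows what is gained by randomizing. Its proof is a conditional version of the usual quantile coupling.

\begin{lemma}\label{select}
Let $(E_k)$ be events in $\Omega$ with $\limsup_kP(E_k)>0$. Then there is a randomization $(\kappa_j)$ on $\Omega$ such that, on a set of points $(\omega,u)$ of positive measure, $\omega\in E_{\kappa_j(\omega,u)}$ for all sufficiently large $j$.
\end{lemma}

\begin{proof}
A subsequence of $(1_{E_k})$ converges weakly in $L_2(P)$ to a function $p$ with $0\leq p\leq1$ and $\int p\,dP>0$. By Mazur's theorem, there are finitely supported probabilities $\lambda_j$ on $\{j,j+1,\dots\}$ such that $p_j:=\sum_k\lambda_j(k)1_{E_k}$ satisfies $\norm{p_j-p}_2\leq2^{-j}$. Thus $p_j\to p$ almost surely.

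Fix $j$ and $\omega$. List the points $k$ of the support of $\lambda_j$, first those with $\omega\in E_k$ and then the others, each group in increasing order. Following this list, cut $[0,1)$ into consecutive half-open intervals of lengths $\lambda_j(k)$. Let $\kappa_j(\omega,u)$ be the label $k$ of the interval containing $u$. The construction depends on $\omega$ through finitely many events, so $\kappa_j$ is measurable, and $\kappa_j(\omega,\cdot)$ has distribution $\lambda_j$. Moreover, $\omega\in E_{\kappa_j(\omega,u)}$ if and only if $u<p_j(\omega)$. Hence the conclusion holds almost everywhere on $\{(\omega,u):u<p(\omega)\}$, a set of measure $\int p\,dP$.
\end{proof}

The lemma also applies to sets $E_k$ in the completion of $\Sigma$, since we may change them by null sets.

We call a set $\mathscr H\subset X^\N$ \term{hereditary} if it has the following two properties.
\begin{enumerate}
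\item[(H1)] If $(x_j)\in\mathscr H$, $k_j\to\infty$ and $y_j=x_{k_j}$ for all large $j$, then $(y_j)\in\mathscr H$.
\item[(H2)] For every sequence $g=(g_j)$ of random vectors, the set $[g\in\mathscr H]=\{\omega:(g_j(\omega))_j\in\mathscr H\}$ is measurable for the completed measure.
\end{enumerate}
If $g'$ is a randomized subsequence of $g$, then $[g\in\mathscr H]\times\Theta\subset[g'\in\mathscr H]$. We say that $g$ is \term{$\mathscr H$-maximal} if these two sets have the same measure for every such $g'$.

\begin{lemma}\label{maximal}
Let $\mathscr H_1,\mathscr H_2,\dots$ be hereditary. Every sequence of random vectors has a randomized subsequence that is $\mathscr H_m$-maximal for all $m$.
\end{lemma}

\begin{proof}
Put $q(g)=\sum_m2^{-m}P[g\in\mathscr H_m]$, and let $\overline q(g)$ be the supremum of $q(g')$ over all randomized subsequences $g'$ of $g$. Starting from the given sequence $g^0$, choose randomized subsequences $g^n$ of $g^{n-1}$ with $q(g^n)\geq\overline q(g^{n-1})-1/n$. Let $h$ be the diagonal sequence, and let $h'$ be any randomized subsequence of $h$. Apart from finitely many terms, $h'$ is a randomized subsequence of $g^{n-1}$, and $h$ is one of $g^n$. Therefore,
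$$q(h')\leq\overline q(g^{n-1})\leq q(g^n)+\frac1n\leq q(h)+\frac1n$$
for all $n$. Since $P[h'\in\mathscr H_m]\geq P[h\in\mathscr H_m]$ for each $m$, equality holds for each $m$.
\end{proof}

\subsection{Rosenthal's dichotomy for random vectors}
The oscillation sets below come from the usual proofs of Rosenthal's theorem. A maximality argument is also at the heart of \cite{t84}.

\begin{theorem}\label{dichotomy}
Let $X$ be a Banach space. Every bounded sequence in $L_1(\mu;X)$ has a randomized subsequence $(g_j)$, defined on a probability space $(\Omega,P)$, for which one of the following holds:
\begin{enumerate}
\item\label{dich1} $(g_j(\omega))$ is weakly Cauchy in $X$ for almost every $\omega$;
\item\label{dich2} $(g_j)$ has no weakly Cauchy subsequence in $L_1(P;X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $X$ is separable. Let $B$ be the unit ball of $X^*$ with the weak$^*$ topology. Fix a compatible metric on $B$ and an enumerated countable base $\mathscr U$ of open sets, with $B\in\mathscr U$. For $x=(x_j)\in X^\N$ and rationals $a<b$, put
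$$O_{a,b}(x)=\Bigl\{\varphi\in B:\ \liminf_j\varphi(x_j)<a\ \text{ and }\ \limsup_j\varphi(x_j)>b\Bigr\}.$$
Consider the countably many sets
$$\mathscr H_{U,a,b}=\{x:O_{a,b}(x)\cap U=\emptyset\},\qquad \mathscr H_R=\{x:\limsup_j\norm{x_j}\leq R\},$$
where $U\in\mathscr U$ and $R\in\N$. They satisfy (H1), because $O_{a,b}$ can only shrink on passing to a subsequence. For a random vector $h$, the map $(\omega,\varphi)\mapsto\varphi(h(\omega))$ is jointly measurable, so (F5) gives (H2). For the same reason, all the subsets of $\Omega$ defined below belong to the completed $\sigma$-algebra. By Lemma~\ref{maximal}, there is a randomized subsequence $g=(g_j)$ that is maximal for all these sets.

We first check that $(g_j(\omega))$ is almost surely bounded. Suppose that $N=\{\limsup_j\norm{g_j}=\infty\}$ has positive measure. By Chebyshev's inequality, for $R$ large, all the events $N\cap\{\norm{g_j}\leq R\}$ have measure at least $P(N)/2$. By Lemma~\ref{select}, some randomized subsequence of $g$ belongs to $\mathscr H_R$ on a subset of $N\times\Theta$ of positive measure. This contradicts $\mathscr H_R$-maximality.

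Consequently, if $O_{a,b}(g(\omega))=\emptyset$ almost surely for all rationals $a<b$, then \eqref{dich1} holds. Otherwise, fix $a<b$ such that, writing $O(\omega)=O_{a,b}(g(\omega))$, the set $A_0=\{\omega:O(\omega)\neq\emptyset\}$ has positive measure. We shall prove \eqref{dich2}. For $U\in\mathscr U$, put
\begin{align*}
E^+_j(U)&=\{\omega:O(\omega)\cap U\neq\emptyset,\ \varphi(g_j(\omega))\leq b\text{ for all }\varphi\in O(\omega)\cap U\},\\
E^-_j(U)&=\{\omega:O(\omega)\cap U\neq\emptyset,\ \varphi(g_j(\omega))\geq a\text{ for all }\varphi\in O(\omega)\cap U\}.
\end{align*}
We claim that
\begin{equation}\label{claim}
\lim_jP(E_j^+(U))=\lim_jP(E_j^-(U))=0\qquad\text{for all }U\in\mathscr U.
\end{equation}
Suppose that this fails for $E_j^+(U)$; the other case is symmetric. Apply Lemma~\ref{select} to these sets, and let $g'=(g_{\kappa_j})$. Let $(\omega,u)$ be such that $\omega\in E^+_{\kappa_j(\omega,u)}(U)$ for all large $j$. Then $g(\omega)\notin\mathscr H_{U,a,b}$. On the other hand, $O_{a,b}(g'(\omega,u))\subset O(\omega)$, and every $\varphi\in O(\omega)\cap U$ satisfies $\limsup_j\varphi(g'_j(\omega,u))\leq b$. Hence $g'(\omega,u)\in\mathscr H_{U,a,b}$. Such points form a set of positive measure, which contradicts maximality and proves \eqref{claim}.

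Now let $J\subset\N$ be infinite, and put $U_0(\omega)=B$ on $A_0$. We construct $j_1<j_2<\dots$ in $J$, sets $A_0\supset A_1\supset\dots$ with $P(A_{n-1}\setminus A_n)\leq2^{-n-1}P(A_0)$, and measurable maps $U_n\colon A_n\to\mathscr U$ such that, for $\omega\in A_n$:
\begin{enumerate}
\item[(i)] $U_n(\omega)$ meets $O(\omega)$, has diameter less than $1/n$, and its closure lies in $U_{n-1}(\omega)$;
\item[(ii)] for all $\varphi\in U_n(\omega)$, we have $\varphi(g_{j_n}(\omega))\geq b$ if $n$ is even, and $\varphi(g_{j_n}(\omega))\leq a$ if $n$ is odd.
\end{enumerate}
Suppose that step $n-1$ is complete and that $n$ is even; for odd $n$, use $E_j^-$ in place of $E_j^+$. The map $U_{n-1}$ takes countably many values. By \eqref{claim} and dominated convergence for series,
$$P\{\omega\in A_{n-1}:\omega\in E^+_j(U_{n-1}(\omega))\}\longrightarrow0\qquad(j\to\infty).$$
Choose $j_n\in J$, larger than the previous indices, for which this measure is at most $2^{-n-1}P(A_0)$. Let $A_n$ be the remaining part of $A_{n-1}$. For $\omega\in A_n$, there is $\varphi\in O(\omega)\cap U_{n-1}(\omega)$ with $\varphi(g_{j_n}(\omega))>b$. Every sufficiently small basic neighborhood of $\varphi$ satisfies (i) and (ii). Let $U_n(\omega)$ be the first member of $\mathscr U$ that satisfies (i) and (ii). For a fixed member of $\mathscr U$, these conditions define a measurable set of points $\omega$, so $U_n$ is measurable.

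The set $A=\bigcap_nA_n$ has measure at least $P(A_0)/2$. For $\omega\in A$, the sets $U_n(\omega)$ have exactly one common point $\varphi_\omega$. The map $\omega\mapsto\varphi_\omega$ is measurable, being a pointwise limit of countably valued measurable maps. Thus
$$\Phi(h)=\int_A\varphi_\omega(h(\omega))\,dP(\omega)$$
defines a bounded functional on $L_1(P;X)$. By (ii), $\Phi(g_{j_n})\geq bP(A)$ for even $n$ and $\Phi(g_{j_n})\leq aP(A)$ for odd $n$. Hence $(g_j)_{j\in J}$ is not weakly Cauchy.
\end{proof}

\begin{remark}
Ordinary subsequences do not suffice, even for $X=\mathbb R$. The Rademacher functions are weakly null in $L_1[0,1]$, yet none of their subsequences converges almost everywhere.
\end{remark}

\section{Strong Generation of Bochner Spaces}

\subsection{From weak compactness to tightness}
A randomized subsequence of a weakly compact sequence need not be weakly compact, since the indices may be jointly correlated with $\omega$. The correlation disappears if each term uses its own copy of the parameter.

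\begin{lemma}\label{copies}
Let $(f_k)$ be relatively weakly compact in $L_1(\nu;X)$, where $\nu$ is a measure on $\Omega$. Let $(g_j)$ be a randomized subsequence with parameter space $\Theta$. On $\Omega\times\Theta^\N$, put
$$g_{i,j}(\omega,u_1,u_2,\dots)=g_j(\omega,u_i).$$
Then, for every sequence of indices $(j_i)$, the sequence $(g_{i,j_i})_i$ is relatively weakly compact in $L_1(\Omega\times\Theta^\N;X)$.
\end{lemma}

\begin{proof}
For fixed $\omega$, the indices $\kappa_{j_i}(\omega,u_i)$, $i\in\N$, are independent. Their joint distribution on $\N^\N$ is $\lambda=\bigotimes_i\lambda_{j_i}$, which does not depend on $\omega$. Write $E=L_1(\nu;X)$, and define $h_i\in L_1(\lambda;E)$ by $h_i(k_1,k_2,\dots)=f_{k_i}$. For finitely supported $(a_i)$, Fubini's theorem gives
$$\Bigl\lVert\sum_ia_ig_{i,j_i}\Bigr\rVert_1=\int_\Omega\int_{\N^\N}\Bigl\lVert\sum_ia_if_{k_i}(\omega)\Bigr\rVert\,d\lambda\,d\nu=\Bigl\lVert\sum_ia_ih_i\Bigr\rVert_{L_1(\lambda;E)}.$$
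So $g_{i,j_i}\mapsto h_i$ extends to an isometry of the closed linear spans. All the $h_i$ take their values in the closed convex hull of $\{f_k\}$, which is weakly compact in $E$. By (F2), $(h_i)$ is relatively weakly compact.
\end{proof}

\begin{proposition}\label{ascauchy}
Suppose that $\mu$ is not purely atomic and that $L_1(\mu;X)$ is isomorphic to a subspace of an SWCG space. Then, for any measure $\nu$, every relatively weakly compact sequence in $L_1(\nu;X)$ has a randomized subsequence that is almost surely weakly Cauchy.
\end{proposition}

\begin{proof}
Let $(f_k)$ be such a sequence. Restricting $\nu$ to the $\sigma$-algebra generated by the $f_k$, we may assume that its domain is countably generated. Let $(g_j)$ be given by Theorem~\ref{dichotomy}, and suppose that the second alternative holds. By (F4), there are an infinite $J\subset\N$ and $\theta>0$ such that
$$\Bigl\lVert\sum_{j\in J}a_jg_j\Bigr\rVert_1\geq\theta\sum_{j\in J}\abs{a_j}$$
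for all finitely supported $(a_j)$. Form the array $(g_{i,j})$ of Lemma~\ref{copies}. Each row $(g_{i,j})_{j\in J}$ has the same joint distribution as $(g_j)_{j\in J}$, so it satisfies the same estimate.

By the assumption and Lemma~\ref{embed}, there are an SWCG space $Z$ and a bounded operator $T\colon L_1(\Omega\times\Theta^\N;X)\to Z$ with $\norm{Th}\geq\norm h$ for all $h$. By Lemma~\ref{gauge}\eqref{gauge2}, for each $i$ there is $j_i\in J$ with $d_i(Tg_{i,j_i})>\theta/2$. But $(Tg_{i,j_i})_i$ is relatively weakly compact by Lemma~\ref{copies}, so $d_i(Tg_{i,j_i})\to0$. This contradiction shows that the first alternative holds.
\end{proof}

We now carry the information back to the original probability space.

\begin{proposition}\label{tight}
Suppose that $X$ is isomorphic to a subspace of an SWCG space. Let $K\subset L_1(\nu;X)$ be relatively weakly compact. If every sequence in $K$ has a randomized subsequence that is almost surely weakly Cauchy, then $K$ is a $\delta\mathcal S$-set.
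\end{proposition}

\begin{proof}
After renorming, we may assume that $X$ is a subspace of an SWCG space $Z$. We claim that, for every $\varepsilon>0$,
\begin{equation}\label{uniform}
\lim_n\sup_{f\in K}\nu\{d_n(f)>\varepsilon\}=0.
\end{equation}
The supremum decreases with $n$. So, if the claim fails, there are $c>0$ and $f_k\in K$ with $\nu\{d_k(f_k)>\varepsilon\}\geq c$ for all $k$. Let $(g_j)$ be an almost surely weakly Cauchy randomized subsequence of $(f_k)$. By Lemma~\ref{gauge}\eqref{gauge1}, $d_j(g_j)\to0$ almost surely. However, $d_j\geq d_k$ for $k\geq j$, and so \eqref{mixture} gives
$$P\{d_j(g_j)>\varepsilon\}=\sum_{k\geq j}\lambda_j(k)\,\nu\{d_j(f_k)>\varepsilon\}\geq c$$
for all $j$. This contradiction proves \eqref{uniform}.

Given $\delta>0$, choose $n_m$ such that $\nu\{d_{n_m}(f)>1/m\}\leq2^{-m}\delta$ for all $f\in K$. The set
$$W=\{x\in X:d_{n_m}(x)\leq1/m\text{ for all }m\geq1\}$$
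is closed and convex, and hence weakly compact by (F1). Clearly $\nu\{f\notin W\}\leq\delta$ for all $f\in K$. Finally, $K$ is uniformly integrable by (F3).
\end{proof}

Since $X$ embeds into $L_1(\mu;X)$ as the constant functions, the two propositions together give the following.

\begin{theorem}\label{necessity}
Suppose that $\mu$ is not purely atomic and that $L_1(\mu;X)$ is isomorphic to a subspace of an SWCG space. Then, for any measure $\nu$, every relatively weakly compact subset of $L_1(\nu;X)$ is a $\delta\mathcal S$-set.
\end{theorem}

\subsection{The characterization}
In the next theorem, the implications \eqref{m4}$\Rightarrow$\eqref{m5}$\Rightarrow$\eqref{m1} form the known sufficient condition (cf.~\cite{sw,r17}).

\begin{theorem}\label{main}
Let $X$ be a Banach space, and suppose that $\mu$ is not purely atomic. The following are equivalent:
\begin{enumerate}
\item\label{m1} $L_1(\mu;X)$ is SWCG;
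\item\label{m2} $X$ is SWCG, and $L_1(\mu;X)$ is isomorphic to a subspace of an SWCG space;
\item\label{m3} $X$ is SWCG, and every relatively weakly compact sequence in $L_1(\mu;X)$ has a randomized subsequence that is almost surely weakly Cauchy;
\item\label{m4} $X$ is SWCG, and every relatively weakly compact subset of $L_1(\mu;X)$ is a $\delta\mathcal S$-set;
\item\label{m5} there is a convex symmetric weakly compact $W\subset X$ such that $L(W)$ strongly generates $L_1(\mu;X)$.
\end{enumerate}
If these conditions hold, then $L(W)$ strongly generates $L_1(\nu;X)$ for every measure $\nu$ and every $W$ that strongly generates $X$.
\end{theorem}

\begin{proof}
\eqref{m1}$\Rightarrow$\eqref{m2} Integration is a contractive projection of $L_1(\mu;X)$ onto $X$. It maps a set that strongly generates $L_1(\mu;X)$ onto a set that strongly generates $X$.

The implications \eqref{m2}$\Rightarrow$\eqref{m3} and \eqref{m3}$\Rightarrow$\eqref{m4} follow from Propositions~\ref{ascauchy} and~\ref{tight}, respectively.

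\eqref{m4}$\Rightarrow$\eqref{m5} Let $W$ strongly generate $X$. The set $L(W)$ is convex and symmetric, and it is weakly compact by (F2). Moreover,
$$\dist(f,nL(W))=\int\dist(f(\omega),nW)\,d\mu(\omega),$$
since this holds for simple $f$ and both sides are continuous in $f$. Let $K$ be relatively weakly compact, and let $\varepsilon>0$. Choose $\delta>0$ such that $\int_A\norm f\,d\mu\leq\varepsilon$ whenever $f\in K$ and $\mu(A)\leq\delta$. Choose a weakly compact $C\subset X$ with $\mu\{f\notin C\}\leq\delta$ for all $f\in K$, and then $n$ with $C\subset nW+\varepsilon B_X$. Integrating separately over $\{f\in C\}$ and its complement, we get $\dist(f,nL(W))\leq2\varepsilon$ for all $f\in K$.

The implication \eqref{m5}$\Rightarrow$\eqref{m1} is immediate. The last assertion follows from Theorem~\ref{necessity} and the proof of \eqref{m4}$\Rightarrow$\eqref{m5}, which is valid for any measure.
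\end{proof}

\begin{remark}
For purely atomic $\mu$, every relatively weakly compact subset of $L_1(\mu;X)$ is a $\delta\mathcal S$-set, because finitely many atoms carry all but $\delta$ of the mass. Thus \eqref{m1}, \eqref{m4} and \eqref{m5} are equivalent for every $\mu$. The equivalence of \eqref{m1} and \eqref{m2} is special to Bochner spaces, since a subspace of an SWCG space need not be SWCG \cite{ms}.
\end{remark}

\subsection{Banach lattices and Schur spaces}
Recall that a Banach lattice has the \term{positive Schur property} if its positive weakly null sequences are norm null. Such a lattice is order continuous. An order continuous Banach lattice has this property if and only if each relatively weakly compact set is contained, for every $\varepsilon>0$, in the $\varepsilon$-neighborhood of an order interval. A proof and references to earlier work are in \cite[Section~3]{gx}.

\begin{corollary}\label{lattice}
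Let $F$ be a Banach lattice with a weak unit and the positive Schur property, and suppose that $\mu$ is not purely atomic. Then $L_1(\mu;F)$ is SWCG if and only if it has the positive Schur property.
\end{corollary}

\begin{proof}
In an order continuous Banach lattice with a weak unit $e$, order intervals are weakly compact, and $\norm{(u-ne)^+}\to0$ for every $u\geq0$. So, by the result just quoted, such a lattice has the positive Schur property if and only if $[-e,e]$ strongly generates it. Let $x_0$ be a weak unit of $F$. Then $W=[-x_0,x_0]$ strongly generates $F$. The lattice $L_1(\mu;F)$ is order continuous, the constant function $f_0=x_0$ is a weak unit of it, and $L(W)=[-f_0,f_0]$. Now apply Theorem~\ref{main}.
\end{proof}

Recall also that a Banach space $E$ has the \term{Dunford-Pettis property} if $\Phi_k(f_k)\to0$ whenever $(\Phi_k)$ is weakly null in $E^*$ and $(f_k)$ is relatively weakly compact in $E$. All $L_1$-spaces have this property. A separable Schur space is SWCG: its weakly compact sets are compact, so any compact convex symmetric set with dense linear span strongly generates it.

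\begin{corollary}\label{dpp}
Let $X=Y^*$ be a separable dual space with the Schur property, and suppose that $\mu$ is not purely atomic. Then $L_1(\mu;X)$ is SWCG if and only if it has the Dunford-Pettis property.
\end{corollary}

\begin{proof}
Let $(X_n)$ be an increasing sequence of finite dimensional subspaces with dense union in $X$. Suppose first that $L_1(\mu;X)$ is SWCG. Let $(f_k)$ be relatively weakly compact, let $(\Phi_k)$ be weakly null in the dual, and let $\varepsilon>0$. By Theorem~\ref{main}, $(f_k)$ lies within $\varepsilon$ of $L(C)$ for some norm compact convex $C$. Hence there are $n$ and uniformly bounded functions $h_k\in L_1(\mu;X_n)$ with $\norm{f_k-h_k}\leq2\varepsilon$. The sequence $(h_k)$ is relatively weakly compact, and $L_1(\mu;X_n)$ is isomorphic to an $L_1$-space. So $\Phi_k(h_k)\to0$. Since $\varepsilon$ is arbitrary, $\Phi_k(f_k)\to0$.

Suppose now that $L_1(\mu;X)$ is not SWCG. By Theorem~\ref{main}, some relatively weakly compact set $K$ is not a $\delta\mathcal S$-set. Then $\sup_{f\in K}\int\dist(f,X_n)\,d\mu$ does not tend to $0$. Otherwise, Chebyshev's inequality would show that $K$ is uniformly tight on compact sets of the form
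$$\{x:\norm x\leq R,\ \dist(x,X_{n_m})\leq1/m\text{ for all }m\}.$$
Thus there are $c>0$ and $f_k\in K$ with $\int\dist(f_k,X_k)\,d\mu\geq c$.

Since $X_k$ is weak$^*$ closed, $\dist(x,X_k)$ is the supremum of $x(y)$ over the $y\in B_Y$ annihilated by $X_k$. Approximating $f_k$ by a simple function, we find a simple function $\varphi_k$, with values in a finite set $S_k\subset B_Y$ annihilated by $X_k$, such that $\int\langle f_k,\varphi_k\rangle\,d\mu\geq c/2$. Consider the continuous functions $\psi_k(s,x)=x(s_k)$ on the compact space $(\prod_kS_k)\times(B_X,w^*)$. They are uniformly bounded, and $\abs{\psi_k(s,x)}\leq\dist(x,X_k)\to0$. So they are weakly null for the supremum norm. Since $\norm{\sum a_k\varphi_k}_{L_1(\mu;X)^*}\leq\norm{\sum a_k\psi_k}_\infty$, the sequence $(\varphi_k)$ is weakly null in $L_1(\mu;X)^*$. Hence the Dunford-Pettis property fails.
\end{proof}

\section{The Schl\"uchtermann-Wheeler Problem}

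\subsection{A tree space}
The space below is Talagrand's tree space \cite{t83}, with an $\ell_1$-sum in place of an $\ell_2$-sum. Lemmas~\ref{schur} and~\ref{null} follow his arguments, and they reprove the fact from \cite{r17} mentioned in the introduction. We give the proofs so that the counterexample can be checked directly.

Let $\mathscr T$ be the set of finite sequences of zeros and ones. For $t\in\mathscr T$, let $\abs t$ be its length and $e_t$ the corresponding unit vector. We write $s\preceq t$ if $t$ extends $s$, and $t|m$ for the initial segment of length $m$. For finitely supported $x,y\colon\mathscr T\to\mathbb R$, put
$$\norm x_T=\sup_{n\geq0}\ \sum_{\abs s=n}\max_{t\succeq s}\abs{x(t)},\qquad
\norm y_F=\sup\Bigl\{\sum_tx(t)y(t):\norm x_T\leq1\Bigr\}.$$
Both are lattice norms. Let $F$ be the completion of the finitely supported functions under $\norm\cdot_F$. Then $F$ is a Banach lattice, and $(e_t)$ is a normalized $1$-unconditional basis of it. If $t_1,\dots,t_N$ have length at least $m$ and the segments $t_i|m$ are distinct, then $\sum_i\abs{x(t_i)}\leq\norm x_T$ for all $x$. Therefore,
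\begin{equation}\label{separated}
\norm{e_{t_1}+\dots+e_{t_N}}_F\leq1.
\end{equation}

\begin{lemma}\label{schur}
The space $F$ has the Schur property. In particular, it is SWCG.
\end{lemma}

\begin{proof}
Suppose not. After a small perturbation, there is a weakly null sequence of finitely supported norm one vectors $y_k$ such that $\min\{\abs t:y_k(t)\neq0\}\to\infty$. Choose $x_k$, supported in the support of $y_k$, with $\norm{x_k}_T\leq1$ and $\sum_tx_k(t)y_k(t)=1$. Put $w_k(s)=\max_{t\succeq s}\abs{x_k(t)}$. Passing to a subsequence, we may assume that $w_k(s)\to w(s)$ for every $s$. For each $n$, we have $\sum_{\abs s=n}w_k(s)\leq1$, and hence $\sum_{\abs s=n}w(s)\leq1$.

Passing to a further subsequence, we find integers $-1=n_0<n_1<\dots$ such that $y_k$ is supported on $\{t:n_{k-1}<\abs t\leq n_k\}$ and
$$w_k(s)\leq w(s)+2^{-\abs s}\qquad\text{whenever }\abs s\leq n_{k-1}.$$
Let $x=x_1+\dots+x_N$. Fix $n$, and let $k$ satisfy $n_{k-1}<n\leq n_k$. If $\abs s=n$, then $w_i(s)=0$ for $i<k$. Since the $x_i$ are disjointly supported,
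$$\max_{t\succeq s}\abs{x(t)}=\max_{i\leq N}w_i(s)\leq w_k(s)+w(s)+2^{-n}.$$
Summing over $\abs s=n$, we get $\norm x_T\leq3$. Testing against $x$ shows that every convex combination of $y_1,\dots,y_N$ has norm at least $1/3$. As $N$ is arbitrary, this contradicts Mazur's theorem.
\end{proof}

\begin{lemma}\label{null}
Let $(v_k)$ be independent random elements of $\mathscr T$ on a probability space $(\Omega,\nu)$. Suppose that $v_k$ is uniformly distributed on $\{0,1\}^{l_k}$, where $l_k\to\infty$. Then the functions $f_k=e_{v_k}$ form a weakly null sequence in $L_1(\nu;F)$ which is not a $\delta\mathcal S$-set.
\end{lemma}

\begin{proof}
Fix $N$, and choose $m$ with $2^m\geq N^3$. Let $k_1<\dots<k_N$ be such that $l_{k_i}\geq m$ for all $i$. The segments $v_{k_i}|m$ are independent and uniformly distributed on $\{0,1\}^m$. So they are distinct outside an event of probability at most $N^22^{-m}$. By \eqref{separated},
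$$\norm{f_{k_1}+\dots+f_{k_N}}_1\leq1+N^32^{-m}\leq2.$$
Hence no bounded functional is at least $\varepsilon>0$ on infinitely many $f_k$, and $(f_k)$ is weakly null.

By Lemma~\ref{schur}, a weakly compact set $W\subset F$ is norm compact, so it contains only finitely many $e_t$. Thus $\nu\{f_k\in W\}=0$ for all large $k$.
\end{proof}

\subsection{Solution of the problem}
Combining Lemmas~\ref{schur} and~\ref{null} with Theorem~\ref{necessity}, we obtain the negative answer.

\begin{theorem}\label{counter}
The Banach lattice $F$ has a $1$-unconditional basis and the Schur property, and it is SWCG. If $\mu$ is not purely atomic, then $L_1(\mu;F)$ is not SWCG. Moreover, it is not isomorphic to a subspace of any SWCG space.
\end{theorem}

\begin{remark}
For this particular space, the array in the proof of Proposition~\ref{ascauchy} can be written down, which gives a second proof of Theorem~\ref{counter} that avoids Section~3. Let $\omega_1,\omega_2,\dots$ be independent uniformly distributed points of $\{0,1\}^\N$, and put $g_{i,j}=e_{\omega_i|j}$ for $j\geq i$. A vector $x$ supported on a single branch of $\mathscr T$ has $\norm x_T=\max_t\abs{x(t)}$. So each row $(g_{i,j})_{j\geq i}$ is isometrically equivalent to the unit vector basis of $\ell_1$. By Lemma~\ref{null}, every sequence $(g_{i,j_i})_i$ with $j_i\geq i$ is weakly null. By Lemma~\ref{gauge}\eqref{gauge2}, such an array cannot be mapped isomorphically into an SWCG space. It remains to apply Lemma~\ref{embed}.
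\end{remark}

\end{document}
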